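\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Li}{\mathbf{L}^\infty}
\newcommand{\Ll}{\mathbf{L}^1_{loc}}

\title{Attainable profiles for conservation laws\\ with non-convex and spatially discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

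\begin{document}
\maketitle

\begin{abstract}
Consider the equation $u_t+f(x,u)_x=0$, where $f$ is Lipschitz in $u$ and may be discontinuous in $x$, and regard as a control the initial datum, subject to a constraint $a(x)\le\overline u(x)\le b(x)$. We characterize the profiles that can be attained at a time $T>0$, with no convexity assumption on $f$. The result holds for every $\mathbf L^1$-dissipative notion of solution, and in particular for the entropy solutions associated to any interface connection $(A,B)$. A profile is attainable if and only if it satisfies a sequence of Ole\u{\i}nik-type inequalities, the $n$-th of which compares it, at $n+1$ points, with the profiles generated by bang-bang data with $n$ switches. For convex fluxes the sequence stops at $n=1$. For two strictly convex fluxes this gives one explicit inequality, valid for all connections. If instead the flux is smooth near an isolated inflection point, no finite part of the sequence suffices, and attainability cannot be decided by any conditions that involve a bounded number of points and derivatives. We also derive a bang-bang principle for traffic flow optimization.
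\end{abstract}

\section*{Introduction}

Consider the one-dimensional initial value problem
\begin{align}
u_t+f(x,u)_x&=0,\qquad x\in\R,\quad t>0,\label{eq}\\
u|_{t=0}&=\overline u,\qquad x\in\R.\label{datum}
\end{align}
Our main example is a flux with an interface at the origin,
\begin{equation}\label{flux}
f(x,u)=\begin{cases}f_l(u)&\text{if }x<0,\\ f_r(u)&\text{if }x>0.\end{cases}
\end{equation}
Such a flux admits many $\mathbf L^1$-contractive semigroups of solutions, among which those associated to an interface connection $(A,B)$ \cite{AMG05,AKR,BKT}. Having chosen one of them, say $\cS_t$, we ask which functions are of the form $\cS_T\overline u$, with $\overline u$ in $\Li(\R)$ or in a given set of admissible controls.

For convex fluxes much is known. Without an interface, attainable sets were described by Ancona and Marson~\cite{AM} for boundary controls, and by Colombo and Perrollaz~\cite{CP1,CP2} for initial controls, possibly confined to a fixed interval. Non-smooth convex fluxes are treated in~\cite{EZ}, and fluxes depending smoothly on $x$ in~\cite{CPS}. For~\eqref{flux} with uniformly convex $f_l,f_r$, Ancona and Chiri~\cite{AC} described attainable profiles through Ole\u{\i}nik-type inequalities and conditions on the traces at $x=0$. They also proved that the attainable set is compact when the controls obey bounded, closed, convex pointwise constraints. Adimurthi and Ghoshal~\cite{AG} studied strictly convex $C^1$ fluxes. The most complete result is due to Ancona and Talamini~\cite{AT1} (see also~\cite{AT2}). For uniformly convex $C^2$ fluxes and all connections, they found classes of profiles missing from~\cite{AG,AC}, gave a full case-by-case description of the attainable set, and identified it with the set of fixed points of a backward-forward operator.

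Convexity fails in basic models, such as the Buckley--Leverett equation. It is observed in~\cite{AT1} that a characterization by Ole\u{\i}nik-type estimates then seems difficult, and that only partial results are available. For a flux independent of $x$ with one inflection point, Andreianov, Donadello and Marson~\cite{ADM} obtained sufficient conditions for attainability. The obstacle is that a backward characteristic may end at a contact discontinuity, whose history need not be visible in the final profile.

In this paper we give necessary and sufficient conditions for an arbitrary flux. Namely:
\begin{itemize}
\item[-] We characterize the attainable set by a sequence of Ole\u{\i}nik-type inequalities $(O_n)$, $n\ge0$, for every flux that is measurable in $x$ and Lipschitz in $u$, every $\mathbf L^1$-dissipative solver, and every control set of the type considered in~\cite{AC} (Theorem~\ref{main}).
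\item[-] We show that $(O_0)$ and $(O_1)$ suffice if $f$ is convex in $u$, without smoothness or strict convexity and for any number of interfaces (Theorem~\ref{convex}). In the setting of~\cite{AG,AC,AT1} they reduce to a single explicit inequality (Corollary~\ref{explicit}).
\item[-] We show that infinitely many orders are needed in the presence of an inflection point (Theorem~\ref{sharp}). In particular, for the cubic flux there is no characterization by differential inequalities of any finite order.
\end{itemize}

The necessity of $(O_n)$ is a hyperbolic form of Sturm's theorem on the number of zeros for parabolic equations (see~\cite{Ang}). The idea of reading Ole\u{\i}nik's inequality as a restriction on the intersections with a fundamental solution, for non-convex fluxes as well, is due to Kim~\cite{Kim}. Here we derive the Sturm property from the Kato inequality alone, by iterating an interaction functional of the kind used by Bony~\cite{Bony}. The main point is sufficiency, which we obtain from Brouwer's theorem. It is modelled on the role of bang-bang functions in the Markov moment problem~\cite{KN} and in the Hobby--Rice theorem~\cite{HR}. Neither implication uses characteristics.

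Section~\ref{sec1} fixes the setting and Section~\ref{sec2} contains the statements. In Section~\ref{sec3} we study the difference of two solutions. The three theorems are proved in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6}, and Section~\ref{sec7} gives an application to traffic flow.

\section{Preliminaries and setting of the problem}\label{sec1}

Let $I\subseteq\R$ be a closed interval, possibly $I=\R$, and let $T>0$. We consider a flux $f$ and maps $\cS_t:\Li(\R;I)\to\Li(\R)$, $t\in[0,T]$, with the following properties.
\begin{enumerate}
\item[\bf H1)] $f$ is measurable in $x$. On each strip $\R\times[-M,M]$ it is bounded, and Lipschitz in $u$ uniformly in $x$.
\item[\bf H2)] $u(x,t)\doteq\cS_t\overline u(x)$ is a bounded distributional solution of~\eqref{eq}, the map $t\mapsto u(\cdot,t)$ is continuous from $[0,T]$ to $\Ll(\R)$, and $u(\cdot,0)=\overline u$.
\item[\bf H3)] Any two such solutions $u,v$ satisfy the Kato inequality
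\[
|u-v|_t+\big[\sgn(u-v)\big(f(x,u)-f(x,v)\big)\big]_x\le0\qquad\text{in }\mathcal D'(\R\times(0,T)).
\]
\end{enumerate}
These are the properties of an \emph{$\mathbf L^1$-dissipative solver} in the sense of~\cite{AKR}, except that the semigroup law is not required. They hold for Kru\v{z}kov solutions~\cite{Kr} when $f$ does not depend on $x$.

For the flux~\eqref{flux}, suppose that $f_l,f_r$ are locally Lipschitz and tend to $+\infty$ at $\pm\infty$, and that they are strictly decreasing to the left and strictly increasing to the right of their minimum points $\theta_l,\theta_r$.

\begin{defn}\label{defAB}
{\bf ($AB$-entropy solution)} A \emph{connection} is a pair $(A,B)$ with $A\le\theta_l$, $B\ge\theta_r$ and $f_l(A)=f_r(B)\doteq\gamma$. A solution as in {\bf H2)} is an \emph{$AB$-entropy solution} if it is a Kru\v{z}kov solution on each side of $x=0$, and its traces $u_l,u_r$ at $x=0$ satisfy, for a.e.\ $t$,
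\begin{equation}\label{traces}
f_l(u_l)=f_r(u_r)\ge\gamma,\qquad\quad
(u_l\le\theta_l,\ u_r\ge\theta_r)\ \Longrightarrow\ (u_l,u_r)=(A,B).
\end{equation}
\end{defn}

For every connection and every bounded datum there is a unique $AB$-entropy solution, and these solutions satisfy {\bf H3)}; see~\cite{AMG05,BKT} and~\cite[Sections 3, 4.8 and 6]{AKR}.

Given $a,b\in\Li(\R;I)$ with $a\le b$, we define the control set and the attainable sets
\begin{equation}\label{U}
\cU\doteq\{\overline u\in\Li(\R):\ a\le\overline u\le b\ \text{a.e.}\},\qquad
\cA(T,\cU)\doteq\cS_T(\cU),\qquad \cA(T)\doteq\cS_T\big(\Li(\R;I)\big).
\end{equation}
The sets $\cU$ are the sets of selections of bounded measurable multifunctions with closed convex values, as in~\cite{AC}. The set $\cA(T)$ is the union of the sets $\cA(T,\cU)$ with constant $a,b$.

\begin{defn}
{\bf (Bang-bang controls)} For a real polynomial $P\not\equiv0$, set
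\[
\beta_P(x)\doteq\begin{cases}b(x)&\text{if }P(x)>0,\\ a(x)&\text{if }P(x)<0.\end{cases}
\]
For $n\ge0$ and $\sigma=\pm1$, let $\cB_n^\sigma$ be the set of the $\beta_P$ with $P=\sigma(x-y_1)\cdots(x-y_n)$ and $y_1\le\dots\le y_n$. Let $\cB_n$ be the union of the $\cB_k^{\pm1}$ with $k\le n$, i.e.\ the set of bang-bang controls with at most $n$ switches.
\end{defn}

If $P$ has degree $n$ and its leading coefficient has sign $\sigma$, then $\beta_P\in\cB_n^\sigma$, since a pair of complex roots can be replaced by a double real root. On nonzero polynomials of degree at most $n$, the map $P\mapsto\beta_P$ is continuous into $\Ll(\R)$ by dominated convergence. Restricting it to the unit sphere, we see that $\cB_n$ is compact.

Finally, fix a bounded, continuous, strictly increasing function $\zeta$ and a positive function $\nu\in\mathbf L^1(\R)$. The \emph{moments} of $g\in\Li(\R)$ are
\[
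\mu_j(g)\doteq\int_\R g\,\zeta^j\,\nu\,dx,\qquad j\ge0.
\]
By the Weierstrass approximation theorem, $g=0$ if all its moments vanish.

\section{Statement of the main results}\label{sec2}

We say that $\omega\in\Li(\R)$ satisfies the \emph{Ole\u{\i}nik inequality of order $n$} if
\begin{equation}\tag{$O_n$}
\max_{0\le i\le n}\ \sigma(-1)^{n-i}\,\big(\cS_T\beta-\omega\big)(x_i)\ \ge\ 0
\end{equation}
for $\sigma=\pm1$, for all $\beta\in\cB_n^\sigma$, and for all Lebesgue points $x_0<\dots<x_n$ of $\cS_T\beta-\omega$. In other words, $\cS_T\beta-\omega$ changes sign at most $n$ times, and if it does so $n$ times, then its last sign is $\sigma$. The inequality $(O_0)$ reads $\cS_Ta\le\omega\le\cS_Tb$.

\begin{thm}\label{main}
Assume {\bf H1), H2), H3)}, and let $\cU$ be as in~\eqref{U}. For $\omega\in\Li(\R)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\omega\in\cA(T,\cU)$.
\item[(ii)] $\omega$ satisfies $(O_n)$ for every $n\ge0$.
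\item[(iii)] For every $n\ge1$ there is $\beta_n\in\cB_n$ such that $\mu_j(\cS_T\beta_n)=\mu_j(\omega)$ for $0\le j<n$.
\end{itemize}
In this case every weak$^*$ limit point $\overline u$ of $\{\beta_n\}$ belongs to $\cU$ and satisfies $\cS_T\overline u=\omega$.
\end{thm}

Thus the failure of attainability is always witnessed by finitely many switching points and test points. For an attainable target, a control is obtained as a limit of solutions to systems of $n$ equations in at most $n$ switching points. Without constraints, $\omega\in\cA(T)$ if and only if (ii) holds for some constants $a,b$.

For convex fluxes one switch is enough.

\begin{thm}\label{convex}
In the setting of Theorem~\ref{main}, suppose that $f(x,\cdot)$ is convex for a.e.\ $x$, and set
\[
R_y\doteq\cS_T\big(a\,\mathbf 1_{\{x<y\}}+b\,\mathbf 1_{\{x>y\}}\big),\qquad y\in\R.
\]
Then $\omega\in\cA(T,\cU)$ if and only if $\cS_Ta\le\omega\le\cS_Tb$ and, for every $y\in\R$,
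\begin{equation}\label{O1}
\omega(x_0)<R_y(x_0)\quad\Longrightarrow\quad\omega(x_1)\le R_y(x_1)\qquad\text{for a.e. }x_0<x_1.
\end{equation}
\end{thm}

We now make~\eqref{O1} explicit for $AB$-entropy solutions, when $f_l,f_r\in C^1(\R)$ are strictly convex and superlinear. Let $g_l,g_r$ be the inverses of the increasing branches of $f_l,f_r$, and put $\overline A\doteq g_l(\gamma)$. For $y<0$, set $\xi_y\doteq0$ if $|y|\ge Tf_l'(\overline A)$. Otherwise set $\xi_y\doteq y+Tf_l'(v)$, where $v\in(A,\overline A)$ is the unique solution of
\begin{equation}\label{shock}
T\,E(v)=|y|\,(\overline A-A),\qquad\quad E(v)\doteq\int_A^v\big(f_l'(v)-f_l'(s)\big)\,ds .
\end{equation}
Then define
\begin{equation}\label{Fy}
F_y(x)\doteq\begin{cases}
(f_l')^{-1}\big((x-y)/T\big)&\text{if }x<\xi_y,\\[2pt]
A&\text{if }\xi_y<x<0,\\[2pt]
g_r\Big(\operatorname*{argmax}\limits_{h\ge\gamma}\big\{|y|\,g_l(h)+x\,g_r(h)-Th\big\}\Big)&\text{if }x>0.
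\end{cases}
\end{equation}
For $y>0$ put $F_y(x)\doteq-\widetilde F_{-y}(-x)$, where $\widetilde F$ is given by~\eqref{Fy} for the fluxes $\widetilde f_l(u)=f_r(-u)$, $\widetilde f_r(u)=f_l(-u)$ and the connection $(-B,-A)$.

\begin{cor}\label{explicit}
Let $f_l,f_r\in C^1(\R)$ be strictly convex and superlinear, and let $(A,B)$ be any connection. A function $\omega\in\Li(\R)$ is attained at time $T$ by an $AB$-entropy solution with bounded initial datum if and only if, for every $y\ne0$,
\[
\omega(x_0)<F_y(x_0)\quad\Longrightarrow\quad\omega(x_1)\le F_y(x_1)\qquad\text{for a.e. }x_0<x_1 .
\]
\end{cor}

\begin{rem}
If $f_l=f_r$ and $A=B$, then $F_y(x)=(f')^{-1}((x-y)/T)$. The condition says that $x-Tf'(\omega(x))$ is nondecreasing, which is the classical inequality of Ole\u{\i}nik. In general, $F_y$ is the derivative of the cost function in the Hopf--Lax formula of~\cite{AMG07}, although we shall not use this fact.
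\end{rem}

The last theorem shows that the sequence in Theorem~\ref{main} cannot be truncated.

\begin{thm}\label{sharp}
Assume {\bf H1), H2), H3)}, with $f$ as in~\eqref{flux}, and suppose that the solutions are Kru\v{z}kov solutions on each side of $x=0$. Suppose that $f_l$ or $f_r$ is $C^\infty$ near an interior point $u_*$ of $I$, and that $u_*$ is an isolated zero of its second derivative, at which this derivative changes sign. Then there are constants $a<u_*<b$ such that, for every $m\ge1$, there exists $\omega\in\Li(\R)$ with the following properties.
\begin{itemize}
\item[(i)] $\omega\notin\cA(T,\cU)$.
\item[(ii)] For any points $x_1,\dots,x_m$ there is $\omega'\in\cA(T,\cU)$ such that $\omega-\omega'$ belongs to $C^m_c(\R)$ and vanishes at each $x_i$ together with its first $m$ derivatives. In particular, $\omega$ satisfies $(O_0),\dots,(O_{m-1})$.
\end{itemize}
For the Kru\v{z}kov solutions of $u_t+(u^3/3)_x=0$, with $I=\R$, the same holds with (i) strengthened to $\omega\notin\cA(T)$, for suitable constants $a,b$ depending on $m$.
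\end{thm}

\begin{rem}
For real analytic fluxes as in Definition~\ref{defAB}, Theorems~\ref{convex} and~\ref{sharp} give a dichotomy. If $f_l$ and $f_r$ are both convex, the orders $0$ and $1$ suffice for every $\cU$. Otherwise there is a set $\cU$ for which no finite number of orders suffices. We do not know whether every non-convex Lipschitz flux, for instance a polygonal one, requires infinitely many orders.
\end{rem}

\section{Structure of the difference of two solutions and technical lemmas}\label{sec3}

Given two solutions $u,v$ as in {\bf H2)}, we write
\begin{equation}\label{wq}
w\doteq u-v,\qquad q\doteq f(x,u)-f(x,v),
\end{equation}
so that $|q|\le L|w|$ for some $L>0$. Since $w_t+q_x=0$, there is a Lipschitz function $W$ on $\R\times[0,T]$, unique up to a constant, with
\begin{equation}\label{W}
W_x=w,\qquad W_t=-q .
\end{equation}
By continuity in time, $W(\cdot,t)$ is a primitive of $w(\cdot,t)$ for every $t$.

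We call \emph{subsolution} a pair $\rho,j\in\Li_{loc}(\R\times[0,T])$ such that $|j|\le L\rho$, $\rho\in C([0,T];\Ll)$, and $\rho_t+j_x\le0$ in the sense of distributions. By {\bf H3)} and $w_t+q_x=0$, the pairs
\begin{equation}\label{pairs}
\big(|w|,\ q\sgn w\big),\qquad\quad\big((sw)^+,\ sq\,\mathbf 1_{\{sw>0\}}\big),\quad s=\pm1,
\end{equation}
are subsolutions.

\begin{lem}\label{basic}
Let $(\rho,j)$ be a subsolution.
\begin{itemize}
\item[(a)] For $x'<x''$ and $t\in[0,T]$ one has $\int_{x'}^{x''}\rho(x,t)\,dx\le\int_{x'-Lt}^{x''+Lt}\rho(x,0)\,dx$.
\item[(b)] If $F\ge0$ is continuous, and $F_x=g$, $F_t\le h$ with $g,h\in\Li_{loc}$, then $(\rho F)_t+(jF)_x\le\rho h+jg$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), test with approximations of the indicator function of a trapezoid, as in~\cite{Kr}. For (b), let $F^\varepsilon,g^\varepsilon,h^\varepsilon$ be mollifications. Testing with $\phi F^\varepsilon$, $\phi\ge0$, and using $\rho\ge0$, we get $(\rho F^\varepsilon)_t+(jF^\varepsilon)_x\le\rho h^\varepsilon+jg^\varepsilon$. Now let $\varepsilon\to0$.
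\end{proof}

Applying (a) to~\eqref{pairs}, we see that $\cS_t$ preserves order. Hence $\cS_ta\le\cS_t\overline u\le\cS_tb$ for $\overline u\in\cU$, and one constant $L$ serves for all data in $\cU$. Moreover, $\cS_t$ is $\Ll$-continuous on $\cU$, with speed of propagation at most $L$.

\begin{lem}\label{signs}
Let $g\in\Li(\R)$, $n\ge0$, $\sigma=\pm1$, and $s_i\doteq\sigma(-1)^{n-i}$. The following are equivalent.
\begin{itemize}
\item[(a)] $\max_i s_ig(x_i)\ge0$ for all Lebesgue points $x_0<\dots<x_n$ of $g$.
\item[(b)] $\prod_{i=0}^n\big(-s_ig(x_i)\big)^+=0$ for a.e.\ $x_0<\dots<x_n$.
\item[(c)] There are $-\infty=z_0\le z_1\le\dots\le z_{n+1}=+\infty$ such that $s_ig\ge0$ a.e.\ on $(z_i,z_{i+1})$ for $0\le i\le n$.
\end{itemize}
Let $\cK_n^\sigma$ denote the set of these functions. Then
\begin{equation}\label{mom}
g\in\cK_n^\sigma,\quad \mu_0(g)=\dots=\mu_{n-1}(g)=0,\quad\sigma\mu_n(g)\le0\qquad\Longrightarrow\qquad g=0 .
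\end{equation}
\end{lem}

\begin{proof}
Almost every point is a Lebesgue point, and near a tuple violating (a) there is a set of tuples of positive measure violating (b). Hence (a) and (b) are equivalent.

Assume (c), and let $x_0<\dots<x_n$ be different from the points $z_k$. The least $i$ with $x_i<z_{i+1}$ satisfies $x_i\in(z_i,z_{i+1})$. This gives (b).

Assume (a). Starting from $z_0=-\infty$, let $z_{i+1}$ be the largest $z\in[z_i,+\infty]$ such that $s_ig\ge0$ a.e.\ on $(z_i,z)$. If $z_{n+1}<+\infty$, there is a Lebesgue point $x_n>z_{n+1}$ with $s_ng(x_n)<0$. By maximality we can then choose, for $i=n-1,\dots,0$, a Lebesgue point $x_i\in(z_{i+1},x_{i+1})$ with $s_ig(x_i)<0$. This contradicts (a), so (c) holds.

To prove~\eqref{mom}, set $Q\doteq\sigma\prod_{i=1}^n(\zeta-\zeta(z_i))$, where $\zeta(\pm\infty)$ are the limits of $\zeta$. Then $Q\ne0$ and $Qg\ge0$ a.e., while $\int Qg\nu\,dx=\sigma\mu_n(g)\le0$. Hence $g=0$.
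\end{proof}

\begin{prop}\label{sturm}
If $\overline u,\overline v\in\cU$ and $\overline u-\overline v\in\cK_n^\sigma$, then $\cS_T\overline u-\cS_T\overline v\in\cK_n^\sigma$.
\end{prop}

\begin{proof}
With $w,q$ as in~\eqref{wq} and $s_i$ as in Lemma~\ref{signs}, set
\[
\rho_i\doteq(-s_iw)^+e^{-|x|-Lt},\qquad j_i\doteq-s_iq\,\mathbf 1_{\{s_iw<0\}}\,e^{-|x|-Lt},\qquad 0\le i\le n.
\]
By~\eqref{pairs} and Lemma~\ref{basic}(b), $(\rho_i)_t+(j_i)_x\le-L\rho_i+|j_i|\le0$. Define bounded, continuous, nonnegative functions by
\[
G_{-1}\doteq1,\qquad G_i(x,t)\doteq\int_{-\infty}^x\rho_i(y,t)\,G_{i-1}(y,t)\,dy .
\]
We claim that $(\rho_iG_{i-1},\,j_iG_{i-1})$ is a subsolution for each $i$. This is true for $i=0$. Suppose that it is true for some $i<n$. Thanks to the exponential decay we may test with $\int_x^{+\infty}\phi(y,t)\,dy$, where $\phi\ge0$ is a test function, and we find
\[
(G_i)_x=\rho_iG_{i-1},\qquad (G_i)_t\le-j_iG_{i-1}.
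\]
Lemma~\ref{basic}(b) now yields
\[
(\rho_{i+1}G_i)_t+(j_{i+1}G_i)_x\le G_{i-1}\big(j_{i+1}\rho_i-\rho_{i+1}j_i\big).
\]
The right-hand side is zero: since $s_{i+1}=-s_i$, at every point one of the pairs $(\rho_i,j_i)$, $(\rho_{i+1},j_{i+1})$ vanishes. This proves the claim.

By Lemma~\ref{basic}(a), the quantity
\[
\int_\R\rho_nG_{n-1}\,dx=\int_{x_0<\dots<x_n}\ \prod_{i=0}^n\rho_i(x_i,t)\,dx_0\cdots dx_n
\]
is not larger at $t=T$ than at $t=0$. By Lemma~\ref{signs}(b) it vanishes exactly when $w(\cdot,t)\in\cK_n^\sigma$.
\end{proof}

The next lemma corresponds to the contraction property of Hamilton--Jacobi equations in the uniform norm.

\begin{lem}\label{weak}
The map $\cS_T$ is sequentially weakly$^*$ continuous on $\cU$. Hence $\cA(T,\cU)$ is sequentially weakly$^*$ compact.
\end{lem}

\begin{proof}
Let $w,q,W$ be as in~\eqref{wq}--\eqref{W}, and let $r>0$. Let $J$ be the range of $W(\cdot,0)$ on $[-r-LT,r+LT]$, and put $\varphi(s)\doteq\operatorname{dist}(s,J)^2$. By Lemma~\ref{basic}(b),
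\[
\big(|w|\varphi(W)\big)_t+\big(q\sgn(w)\,\varphi(W)\big)_x\le\varphi'(W)\big(-|w|q+q|w|\big)=0 .
\]
Lemma~\ref{basic}(a) gives $|W_x|\varphi(W)=0$ a.e.\ on $[-r,r]$ at time $T$. Thus $\Phi(W(\cdot,T))$ is constant on $[-r,r]$, where $\Phi'=\varphi$. So $W(\cdot,T)$ either is constant on $[-r,r]$ or maps this interval into $J$. In both cases its oscillation on $[-r,r]$ is at most the length of $J$.

A bounded sequence in $\Li(\R)$ tends weakly$^*$ to zero if and only if the oscillations of its primitives on each bounded interval tend to zero. This proves the first assertion. The second follows because $\cU$ is sequentially weakly$^*$ compact.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec4}

We first show that attainable profiles satisfy the inequalities. We then use the inequalities to match finitely many moments, and pass to the limit.

\subsection{Proof of (i) $\Rightarrow$ (ii)}
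Let $\omega=\cS_T\overline u$ with $\overline u\in\cU$, and let $\beta\in\cB_n^\sigma$. Since $a\le\overline u\le b$, the function $\beta-\overline u$ satisfies condition (c) of Lemma~\ref{signs}, with $z_1,\dots,z_n$ the switching points of $\beta$. By Proposition~\ref{sturm}, $\cS_T\beta-\omega\in\cK_n^\sigma$, which is $(O_n)$.

\subsection{Proof of (ii) $\Rightarrow$ (iii)}
Fix $n\ge1$. For $p=(p_0,\dots,p_{n-1})\in[-1,1]^n$, set $p_n\doteq1$ and
\[
P_p(x)\doteq\sum_{j=0}^n p_j\,x^j\prod_{i<j}\big(1-|p_i|\big).
\]
If $k\le n$ is the least index with $|p_k|=1$, then $P_p$ has degree exactly $k$, and its leading coefficient has the sign of $p_k$. In particular $P_p\not\equiv0$, and
\begin{equation}\label{face}
\beta_{P_p}\in\cB_k^{\,p_k}.
\end{equation}
The functions $M_j(p)\doteq\mu_j(\cS_T\beta_{P_p}-\omega)$, $0\le j<n$, are therefore continuous on the cube. Let $\pi$ be the projection of $\R$ onto $[-1,1]$. By Brouwer's theorem there is $p\in[-1,1]^n$ with
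\begin{equation}\label{fix}
p_j=\pi\big(p_j-M_j(p)\big),\qquad 0\le j<n .
\end{equation}
Let $k$ be the index associated to this $p$. For $j<k$ we have $|p_j|<1$, so~\eqref{fix} gives $M_j(p)=0$.

\smallskip\noindent{\bf Case 1.} $k=n$. Then $\beta_n\doteq\beta_{P_p}$ has the required property.

\smallskip\noindent{\bf Case 2.} $k<n$. Then~\eqref{fix} also gives $p_kM_k(p)\le0$. By~\eqref{face} and $(O_k)$, the function $\cS_T\beta_{P_p}-\omega$ belongs to $\cK_k^{p_k}$. By~\eqref{mom} it vanishes identically, and again we can take $\beta_n\doteq\beta_{P_p}$.

\subsection{Proof of (iii) $\Rightarrow$ (i)}
The sequence $\{\beta_n\}$ has weak$^*$ limit points, and they belong to $\cU$. If $\overline u$ is one of them, Lemma~\ref{weak} gives $\mu_j(\cS_T\overline u)=\mu_j(\omega)$ for every $j$. Hence $\cS_T\overline u=\omega$. \qed

\section{Proof of Theorem~\ref{convex} and of Corollary~\ref{explicit}}\label{sec5}

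\subsection{Proof of Theorem~\ref{convex}}
Condition~\eqref{O1} means that $R_y-\omega\in\cK_1^{+1}$, so necessity follows from Theorem~\ref{main}. For sufficiency we use two ideas from the theory of convex Hamilton--Jacobi equations: the stability of solutions under minima~\cite{BJ}, and the touching criterion for reachability~\cite{EZ}. Let $\mathcal P$ be the set of all primitives of elements of $\cA(T,\cU)$.

\smallskip\noindent{\bf Step 1.} \emph{If $V_1,V_2\in\mathcal P$, then $\min\{V_1,V_2\}\in\mathcal P$.}
Let $u,v$ be solutions with data in $\cU$ and final profiles $V_1',V_2'$. Normalize $W$ in~\eqref{W} by $W(\cdot,T)=V_1-V_2$. Set $z\doteq u$ where $W\le0$, and $z\doteq v$ where $W>0$. Then $z(\cdot,0)\in\cU$ and $z(\cdot,T)=(\min\{V_1,V_2\})'$ a.e. Let $p(\cdot,t)\doteq\cS_t(z(\cdot,0))$. We must show that $p=z$ at time $T$.

At a point $(x,t)$, write $\eta(s)\doteq|s-p|$ and $Q(s)\doteq\sgn(s-p)(f(x,s)-f(x,p))$, so that $Q'=\eta'f_u$. For a smooth nonincreasing $\vartheta:\R\to[0,1]$, put
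\[
\rho\doteq\vartheta(W)\eta(u)+(1-\vartheta(W))\eta(v),\qquad j\doteq\vartheta(W)Q(u)+(1-\vartheta(W))Q(v).
\]
By {\bf H3)} and Lemma~\ref{basic}(b),
\begin{align*}
\rho_t+j_x&\le\vartheta'(W)\Big[w\,\big(Q(u)-Q(v)\big)-q\,\big(\eta(u)-\eta(v)\big)\Big]\\
&=\frac{\vartheta'(W)}2\int_v^u\!\!\int_v^u\big(f_u(x,r)-f_u(x,s)\big)\big(\eta'(r)-\eta'(s)\big)\,dr\,ds\ \le\ 0,
\end{align*}
because $f_u(x,\cdot)$ and $\eta'$ are nondecreasing. We apply Lemma~\ref{basic}(a) and let $\vartheta\to\mathbf 1_{(-\infty,0]}$ pointwise. Then $\rho\to|z-p|$, which vanishes at $t=0$, and hence at $t=T$.

\smallskip\noindent{\bf Step 2.} Let $\omega$ satisfy the conditions of the theorem, and let $V$ be a primitive of $\omega$. Fix $\overline x\in\R$ and consider the sets
\[
Y_-\doteq\{y:\ R_y\le\omega\ \text{a.e.\ on }(-\infty,\overline x)\},\qquad
Y_+\doteq\{y:\ R_y\ge\omega\ \text{a.e.\ on }(\overline x,+\infty)\}.
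\]
They are closed, since $y\mapsto R_y$ is continuous in $\Ll$. They cover $\R$, by Lemma~\ref{signs}(c). Since $R_y=\cS_Ta$ on $(-\infty,y-LT)$ and $R_y=\cS_Tb$ on $(y+LT,+\infty)$, both are nonempty. Hence there is $y\in Y_-\cap Y_+$. The function
\[
V_{\overline x}(x)\doteq V(\overline x)+\int_{\overline x}^xR_y(s)\,ds
\]
belongs to $\mathcal P$, lies above $V$, and coincides with $V$ at $\overline x$.

\smallskip\noindent{\bf Step 3.} Let $\{\overline x_i\}$ be dense in $\R$. By Step 1 the functions $\min_{i\le k}V_{\overline x_i}$ belong to $\mathcal P$. They are equi-Lipschitz and converge to $V$ on a dense set, so their derivatives converge weakly$^*$ to $\omega$. By Lemma~\ref{weak}, $\omega\in\cA(T,\cU)$. \qed

\subsection{Proof of Corollary~\ref{explicit}}
For $H>\gamma$, let $a(x)<b(x)$ be the two roots of $f(x,\cdot)=H$, and let $\cU_H$ be the corresponding control set. By~\eqref{traces}, $a$ and $b$ are stationary $AB$-entropy solutions. We claim that
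\begin{equation}\label{trunc}
R_y=\max\{a,\min\{b,F_y\}\},\qquad y\ne0 .
\end{equation}
This implies the corollary. Indeed, $\cA(T)$ is the increasing union of the sets $\cA(T,\cU_H)$. For large $H$ we have $a<\omega<b$, so $\omega-R_y$ and $\omega-F_y$ have the same sign. Finally, \eqref{O1} for $y\ne0$ implies~\eqref{O1} for $y=0$, by passing to an a.e.\ limit in Lemma~\ref{signs}(b).

By the symmetry $(x,u)\mapsto(-x,-u)$, it is enough to prove~\eqref{trunc} for $y<0$. Let $u(\cdot,t)$ be the right-hand side of~\eqref{trunc} with $t$ in place of $T$, and let $\xi(t)$, $v(t)$ be the corresponding values of $\xi_y$, $v$. As $t\to0$, $u$ tends to $a$ for $x<y$ and to $b$ for $x>y$. We check that $u$ is an $AB$-entropy solution.

\smallskip\noindent{\bf 1.} For $x\ge0$, let $\Phi(x,t)$ be the maximum over $h\in[\gamma,H]$ of the strictly concave function $|y|g_l(h)+xg_r(h)-th$. The maximizer $h(x,t)$ is continuous, nondecreasing in $x$ and nonincreasing in $t$, and $u=g_r(h)$. Moreover $\Phi_x=u$ and $\Phi_t=-h=-f_r(u)$. Thus $u$ is a continuous weak solution of locally bounded variation on $\{x>0\}$, and the chain rule shows that it is an entropy solution there.

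\smallskip\noindent{\bf 2.} Put $t_y\doteq|y|/f_l'(\overline A)\in(0,+\infty]$. For $x<0$ and $t\le t_y$, $u$ is a centered rarefaction. The function $E$ increases on $[A,\overline A]$ from $0$ to $(\overline A-A)f_l'(\overline A)$. So $v(t)$ is well defined for $t>t_y$, and $\xi(t_y+)=0$. By~\eqref{shock}, $x=\xi(t)$ is a level curve of the $C^1$ function
\[
D(x,t)\doteq t\,f_l^*\big((x-y)/t\big)-A(x-y)+\gamma t,
\]
where $f_l^*$ is the Legendre transform of $f_l$. Along this curve $D_x=v-A>0$ and $D_t=\gamma-f_l(v)>0$. Hence $\dot\xi=(f_l(v)-f_l(A))/(v-A)<0$, and $\xi$ is an admissible shock from $v$ to $A$, located in $\{x<0\}$.

\smallskip\noindent{\bf 3.} At $x=0$ we have $g_l(h(0,t))=\max\{\overline A,\min\{g_l(H),(f_l')^{-1}(|y|/t)\}\}$. For $t<t_y$ this is the left trace $u_l$, so that $u_l>\overline A$ and $f_l(u_l)=h(0,t)=f_r(u_r)$. For $t>t_y$ we have $h(0,t)=\gamma$ and $(u_l,u_r)=(A,B)$. In both cases~\eqref{traces} holds. \qed

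\section{Proof of Theorem~\ref{sharp}}\label{sec6}

We construct a wave that crosses many contact discontinuities, gaining one derivative at each crossing. All small smooth perturbations of its final profile are attainable, but some perturbations of finite smoothness are not. For periodic solutions and for contact discontinuities when the flux has one inflection point, see~\cite{GT,Daf}; the construction below is self-contained.

Until Step 5 we work with Kru\v{z}kov solutions for a single flux $f(u)$. After a translation in $u$, a change $x\mapsto x-ct$, and possibly a reflection in $x$, we may assume that $u_*=0$, $f'(0)=0$, and $uf''(u)>0$ for small $u\ne0$. We fix small $a<0<b$ with $f'(a)=f'(b)\doteq\Lambda$. By scaling $(x,t)$, it is enough to treat one value of $T$ for each $m$.

\subsection{Chains of contact discontinuities}
For $k\in\mathbb Z$ and $\lambda\in(0,\Lambda]$, let $v_k(\lambda)\in[a,b]$ be the state with sign $(-1)^k$ and speed $f'(v_k(\lambda))=\lambda$.

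For each $\ell\in[a,b]\setminus\{0\}$ there is a unique $r$ of the opposite sign with $\int_r^\ell(f'(s)-f'(r))\,ds=0$, and $f'(r)<f'(\ell)$. Indeed, the integral is strictly monotone in $r$, with derivative $-f''(r)(\ell-r)$, and it takes opposite signs at $r=0$ and where $f'(r)=f'(\ell)$. Its derivative in $\ell$ is $f'(\ell)-f'(r)>0$. The jump from the left state $\ell$ to the right state $r$ has speed $f'(r)$, and it satisfies Ole\u{\i}nik's chord condition because the integrand changes sign only once. By the implicit function theorem we obtain numbers $c_k\in(0,\Lambda)$ and increasing diffeomorphisms
\[
\kappa_k:(0,c_k]\to(0,\Lambda],\qquad\kappa_k(\lambda)>\lambda,
\]
depending only on the parity of $k$, such that the jump from $v_{k-1}(\kappa_k(\lambda))$ to $v_k(\lambda)$ is admissible and has speed $\lambda$.

By a \emph{configuration} we mean a sequence of nondecreasing functions $y_k\in C^1([c_k,\Lambda])$ with $\inf_k\big(y_k(c_k)-y_{k-1}(\Lambda)\big)>0$. Its initial datum equals $v_k(\lambda)$ at $x=y_k(\lambda)$, and $v_k(\Lambda)$ between $y_k(\Lambda)$ and $y_{k+1}(c_{k+1})$. If all the $y_k$ are constant, the datum takes only the values $a,b$, and we call the configuration \emph{bang-bang}.

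We extend each $y_k$ continuously to $(0,\Lambda]$ by solving the linear equation
\begin{equation}\label{ode}
y_k(\lambda)+\big(\kappa_k(\lambda)-\lambda\big)\,y_k'(\lambda)=y_{k-1}(\kappa_k(\lambda)),\qquad0<\lambda\le c_k .
\end{equation}
Since $\kappa_k(\lambda)>\lambda$, this determines $y_k$ on each interval $[\lambda,\Lambda]$ in finitely many steps. Set
\[
\tau_k\doteq\frac{y_k-y_{k-1}\circ\kappa_k}{\kappa_k-\lambda}=-y_k'\ \ \text{on }(0,c_k],\qquad
\tau_k\doteq0\ \ \text{on }(c_k,\Lambda],\qquad d_k\doteq\tau_k-\tau_{k-1}\circ\kappa_k .
\]
The line $x=X_k(\lambda,t)\doteq y_k(\lambda)+\lambda t$ will carry the state $v_k(\lambda)$, starting at time $\tau_k(\lambda)$. Notice that $d_k(c_k)=\tau_k(c_k)>0$. Differentiating~\eqref{ode} and using $y_{k-1}'\ge-\tau_{k-1}$, we get
\begin{equation}\label{dtau}
(\kappa_k-\lambda)\,\tau_k'=-\kappa_k'\,\big(\tau_k+y_{k-1}'\circ\kappa_k\big)\le-\kappa_k'\,d_k\qquad\text{a.e.\ on }(0,c_k).
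\end{equation}

\begin{lem}\label{chain}
Suppose that, for some $\lambda_*\in(0,\min\{c_0,c_1\})$,
\begin{equation}\label{C}
d_k>0\ \text{ on }[\lambda_*,c_k],\qquad\tau_k(\lambda_*)>T\qquad\forall\,k\in\mathbb Z .
\end{equation}
For $0<t\le T$, let $\alpha_k(t)\doteq c_k$ if $t\le\tau_k(c_k)$, and otherwise let $\alpha_k(t)\in(\lambda_*,c_k)$ solve $\tau_k(\alpha)=t$. Put $s_k(t)\doteq X_k(\alpha_k(t),t)$. Then $\alpha_k<\kappa_{k+1}(\alpha_{k+1})$, and the entropy solution with the initial datum of the configuration is
\begin{equation}\label{sol}
u(x,t)=\begin{cases}
v_k(\lambda)&\text{if }\ x=X_k(\lambda,t),\quad\alpha_k(t)<\lambda<\kappa_{k+1}(\alpha_{k+1}(t)),\\
v_k(\Lambda)&\text{if }\ X_k(\Lambda,t)\le x<s_{k+1}(t).
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{dtau}, $\tau_k$ is strictly decreasing on $[\lambda_*,c_k]$. Hence $\alpha_k(t)$ is the unique minimum point of $X_k(\cdot,t)$ on $[\lambda_*,\Lambda]$, and therefore $\dot s_k=\alpha_k$. Also, $\partial_\lambda X_k\ge t-\tau_k(\lambda)>0$ for $\lambda>\alpha_k(t)$.

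Write $\alpha=\alpha_{k+1}(t)$ and $\kappa=\kappa_{k+1}(\alpha)$. If $t=\tau_{k+1}(\alpha)$, then $\tau_k(\kappa)<t$ by~\eqref{C}, so $\kappa>\alpha_k(t)$; moreover $X_k(\kappa,t)=s_{k+1}(t)$ by~\eqref{ode}. Otherwise $t<\tau_{k+1}(c_{k+1})$, which means that $\kappa=\Lambda$ and $X_k(\Lambda,t)<s_{k+1}(t)$.

In both cases~\eqref{sol} defines on the strip $s_k(t)<x<s_{k+1}(t)$ a locally Lipschitz function that is constant along characteristics, and hence is a solution. The traces along $s_{k+1}$ are $v_k(\kappa)$ and $v_{k+1}(\alpha)$, and they form an admissible jump with speed $\alpha=\dot s_{k+1}$. The strips and their boundaries cover $\R\times(0,T]$, and $u(\cdot,t)$ tends a.e.\ to the initial datum as $t\to0$.
\end{proof}

We call \emph{periodic configuration} the bang-bang configuration $y_k\equiv z_k$ with $z_{k+1}-z_k=b/|v_k(\Lambda)|$. Its datum is periodic with zero mean, and $\tau_k,d_k$ depend only on the parity of $k$.

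\begin{lem}\label{periodic}
For the periodic configuration, $d_k>0$ on $(0,c_k]$ for all $k$.
\end{lem}

\begin{proof}
The functions $d_k$ are lower semicontinuous. If the claim fails, there is thus a largest $\overline\lambda$ such that $d_k(\overline\lambda)\le0$ for some $k$, and $\overline\lambda<c_k$. By~\eqref{dtau}, each $\tau_j$ is strictly decreasing on $[\overline\lambda,c_j]$. We have
\[
\tau_{k-1}(\kappa_k(\overline\lambda))\ge\overline t\doteq\tau_k(\overline\lambda)>0,
\]
and so $\kappa_k(\overline\lambda)\le c_{k-1}$. Lemma~\ref{chain} then applies for every $T<\overline t$, with $\lambda_*$ slightly larger than $\overline\lambda$. For $t<\overline t$ we find
\[
\kappa_k(\overline\lambda)\le\alpha_{k-1}(t)<\kappa_k(\alpha_k(t)),
\]
and the last term tends to $\kappa_k(\overline\lambda)$ as $t\to\overline t$. Hence $s_k(t)-s_{k-1}(t)\to0$. On the rest of a period, $u$ has constant sign and $|u|\ge|v_k(\overline\lambda)|$. This is impossible, because the mean of $u(\cdot,t)$ is zero.
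\end{proof}

\subsection{Construction of the profile}

\noindent{\bf Step 1.} \emph{The reference solution.}
Let $n\doteq m(m+1)$ and let $N\ge n$. Choose $\lambda_N\in(c_{-N},\Lambda)$, and set
\[
\lambda_j\doteq\kappa_{-j}^{-1}(\lambda_{j+1})\quad(j=N-1,\dots,0),\qquad\lambda_*\doteq\kappa_1^{-1}(\lambda_0).
\]
By Lemma~\ref{periodic} and~\eqref{dtau}, the periodic configuration satisfies $\tau_k(\lambda_*)>\tau_0(\lambda_0)$ for both parities of $k$. We can thus fix $T$ so that
\begin{equation}\label{open}
\eqref{C}\ \text{ holds and }\ \tau_0(\lambda_0)<T .
\end{equation}
Condition~\eqref{open} implies $\alpha_0(T)<\lambda_0<\kappa_1(\alpha_1(T))$. It holds for all configurations that are close enough to the periodic one in the uniform norm, uniformly in $k$. Indeed, by~\eqref{ode}, the functions $y_k,\tau_k,d_k$ on $[\lambda_*,c_k]$ depend on the configuration in a Lipschitz way for this norm.

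Let $\overline y$ be obtained from the periodic configuration by replacing $z_{-N}$ with the function $z_{-N}+\delta(\lambda-\lambda_N)$, where $\delta>0$ is small. In Steps 1--3, $\alpha_k$ denotes $\alpha_k(T)$ for $\overline y$. Choose a compact interval $J_0\subset(\alpha_0,\kappa_1(\alpha_1))$ centered at $\lambda_0$, so short that the intervals $J_{j+1}\doteq\kappa_{-j}(J_j)$ satisfy $J_j\subset(0,c_{-j})$ for $j<N$ and $J_N\subset(c_{-N},\Lambda)$. By~\eqref{ode}, the function $X(\lambda)\doteq\overline y_0(\lambda)+\lambda T$ is smooth on $J_0$, and $X'>0$ there.

Let $\omega_0$ be the profile of the reference solution at time $T$. For $\psi$ small in $C^1$ and supported in the interior of $J_0$, define
\[
\omega_\psi\doteq v_0\circ(X+\psi)^{-1}\ \text{ on }X(J_0),\qquad\omega_\psi\doteq\omega_0\ \text{ elsewhere}.
\]

\smallskip\noindent{\bf Step 2.} \emph{If $\psi$ is smooth and small enough in $C^{N+1}$, then $\omega_\psi\in\cA(T,\cU)$.}
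Define $\psi_j$, supported in $J_j$, by
\[
\psi_0\doteq\psi,\qquad\psi_{j+1}\circ\kappa_{-j}\doteq\psi_j+(\kappa_{-j}-\lambda)\,\psi_j' ,
\]
and add $\psi_N$ to $\overline y_{-N}$. For small $\psi$ we have $|\psi_N'|\le\delta$, and we obtain a configuration satisfying~\eqref{open}. By uniqueness for~\eqref{ode}, the function $y_{-j}$ changes by $\psi_j$ for $0\le j\le N$, and $y_k$ does not change for $k<-N$.

Recall that $\alpha_{k-1}<\kappa_k(\alpha_k)$ for all $k$. Since $J_0$ lies to the left of $\kappa_1(\alpha_1)$, induction shows that $y_k$ and $\tau_k$ do not change on $[\alpha_k,\Lambda]$ for $k\ge1$. Since $J_0$ lies to the right of $\alpha_0$, induction also shows that $J_j$ lies to the right of $\kappa_{1-j}(\alpha_{1-j})$ for $j\ge1$. Hence the numbers $\alpha_k$ are unchanged, and the only change in~\eqref{sol} at time $T$ is that $X$ becomes $X+\psi$. The new final profile is $\omega_\psi$.

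\smallskip\noindent{\bf Step 3.} \emph{Definition of $\omega$ and proof of (ii).}
Let $\chi$ be smooth, supported in the interior of $J_0$, and equal to $1$ near $\lambda_0$. For small $\varepsilon>0$ set
\[
h(\lambda)\doteq(\lambda-\lambda_0)^n\sin\log|\lambda-\lambda_0|,\qquad\quad\omega\doteq\omega_{\varepsilon\chi h}.
\]
The function $h$ is of class $C^{n-1}$, and $n-1\ge m$. Given $x_1,\dots,x_m$, take as nodes the preimages under $X+\varepsilon\chi h$ of those $x_i$ that lie in $X(J_0)$. Let $p$ be the Hermite polynomial that matches $h$ and its first $m$ derivatives at the nodes. Its degree is less than $n$. Its coefficients in Newton's form are divided differences of $h$ of order less than $n$, so they are bounded by $\|h\|_{C^{n-1}(J_0)}$. Thus $\|\chi p\|_{C^{N+1}}$ is bounded independently of the points $x_i$.

If $\varepsilon$ is small enough, Step 2 shows that $\omega'\doteq\omega_{\varepsilon\chi p}$ is attainable for every choice of the points. By construction, $\omega-\omega'\in C_c^m$ vanishes at each $x_i$ together with its first $m$ derivatives. A violation of $(O_k)$ by $\omega$, with $k<m$, involves at most $m$ points. It would therefore be shared by an attainable $\omega'$, against Theorem~\ref{main}.

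\smallskip\noindent{\bf Step 4.} \emph{Proof of (i).}
If $\delta$ was chosen small enough, there is a bang-bang configuration $\widehat y$ that satisfies~\eqref{open} and
\begin{equation}\label{match}
\widehat y_{-j}(\lambda_j)=\overline y_{-j}(\lambda_j),\qquad0\le j\le n .
\end{equation}
Indeed, for a bang-bang configuration, $y_k(\lambda)$ is affine in the jump points, has positive slope in $z_k$, and does not depend on $z_i$ for $i>k$. So~\eqref{match} is a triangular linear system, which is solved by moving $z_{-n},\dots,z_0$ by $O(\delta)$.

The differences $r_j\doteq\overline y_{-j}-\widehat y_{-j}$ vanish at $\lambda_j$, and $r_n$ is Lipschitz near $\lambda_n$. For $j<n$ we have $r_j+(\kappa_{-j}-\lambda)r_j'=r_{j+1}\circ\kappa_{-j}$ near $\lambda_j$. Each of these equations raises the order of vanishing by one, so
\[
r_0(\lambda)=O\big(|\lambda-\lambda_0|^{n+1}\big).
\]
Therefore the difference $\varepsilon h+r_0$ between the increasing functions $X+\varepsilon h$ and $\widehat y_0+\lambda T$ changes sign infinitely often in every neighbourhood of $\lambda_0$. Let $\beta$ be the datum of $\widehat y$. Passing to the inverse functions, we see that $\cS_T\beta-\omega$ is continuous near $x^*\doteq X(\lambda_0)$ and changes sign infinitely often in every neighbourhood of $x^*$.

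By the finite speed of propagation, this remains true if we set $\beta=a$ outside a large interval. Then $\beta$ has finitely many switches, and $\omega$ violates one of the inequalities $(O_k)$. By Theorem~\ref{main}, $\omega\notin\cA(T,\cU)$.

\smallskip\noindent{\bf Step 5.} \emph{The interface.}
Return to the flux~\eqref{flux} and to the original variables. The data in Step 2 agree with the reference datum $\overline u_0$ outside a fixed bounded interval. Translate the construction far into the half-line whose flux has the inflection point, and replace each $\omega_\psi$ with $\cS_T\overline u_0+(\omega_\psi-\omega_0)$. By the finite speed of propagation and Kru\v{z}kov's local uniqueness theorem, the interface affects neither the differences between the solutions in Step 2 nor the profiles near $x^*$. Hence Steps 2--4 remain valid.

\smallskip\noindent{\bf Step 6.} \emph{The cubic flux.}
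Let $f(u)=u^3/3$. The construction is now possible on $[a,b]=[-M,M]$ for every $M$, with $\Lambda=M^2$, $\kappa_k(\lambda)=4\lambda$ and $c_k=\Lambda/4$. We take $M=2^{N+1}$, so that we can use the same numbers $\lambda_j=2\cdot4^j$ and $\lambda_*=1/2$ for all $N\ge n$. After a translation, the periodic configuration is $y_k^M=k+Y^M$, with $Y^M(\lambda_0)=0$. Its functions $\tau^M$, $d^M$ do not depend on $k$, and
\[
3\lambda\,\tau^M(\lambda)=1+\int_\lambda^{4\lambda}\tau^M(s)\,ds,\qquad\lambda\le\Lambda/4 .
\]
Since $\tau^M$ is nonincreasing, this gives
\begin{equation}\label{margin}
d^M(\lambda)\ge\frac1{3\lambda},\qquad\text{and in particular}\qquad\tau^M(\lambda_*)\ge\tau^M(\lambda_0)+\frac23 .
\end{equation}
Moreover, $K\doteq\sup_{\lambda\ge\lambda_*}\lambda\tau^M(\lambda)$ satisfies $3K\le1+K\log4$. So $K<1$ and $|Y^M(\lambda_j)|\le j\log4$. Choose a sequence of values $M\to\infty$ along which $Y^M(\lambda_j)$ converges for $1\le j\le n$. Then $\tau^M(\lambda_0)=(1-Y^M(\lambda_1))/6$ converges as well.

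Let $\eta>0$ be small, depending only on $n$. We carry out Steps 1--3 for a large term $M_0$ of the sequence, with $T=\tau^{M_0}(\lambda_0)+1/3$ and $\delta$ small. Then, for every later term $M$,
\[
\eta_j\doteq\overline y_{-j}(\lambda_j)-y^M_{-j}(\lambda_j)\in[-\eta,\eta]\quad(0\le j\le n),\qquad|\tau^M(\lambda_0)-\tau^{M_0}(\lambda_0)|\le\eta .
\]
Fix such an $M$. Set $e_k\doteq0$ for $k<-n$. For $k\ge-n$, solve successively
\[
e_k(\lambda)+3\lambda e_k'(\lambda)=e_{k-1}(4\lambda)\quad\text{on }[\lambda_*,M^2/4],
\]
with $e_k(\lambda_{-k})=\eta_{-k}$ if $k\le0$ and $e_k(\lambda_*)=0$ if $k\ge1$, and extend $e_k$ continuously by a constant to $[M^2/4,M^2]$. If $\lambda'$ is the point where $e_k$ is prescribed, the variation of constants formula gives
\[
|e_k(\lambda)|\le(\lambda'/\lambda)^{1/3}|e_k(\lambda')|+\big|1-(\lambda'/\lambda)^{1/3}\big|\,\sup|e_{k-1}| .
\]
For $k\le0$ this yields $\sup|e_k|\le C\eta$, with $C$ depending only on $n$. For $k\ge1$ it yields $\sup|e_k|\le\sup|e_{k-1}|$.

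Thus $\widehat y_k\doteq y_k^M+e_k$ defines a bang-bang configuration with values $\pm M$ that satisfies~\eqref{match}. Its functions $\tau_k$ differ from $\tau^M$ by at most $2C\eta/(3\lambda)$ for $\lambda\ge\lambda_*$. By~\eqref{margin}, it satisfies~\eqref{open} if $\eta$ is small, independently of $M$. The argument of Step 4 now shows that $\omega$ cannot be attained from a datum with values in $[-M,M]$. Since $M$ can be arbitrarily large, $\omega\notin\cA(T)$. \qed

\section{An application to LWR traffic flow models}\label{sec7}

In the Lighthill--Whitham--Richards model, $u\in[0,\rho_{max}]$ is the density of cars and $f(x,u)=u\,v(x,u)$. The speed law $v$ changes where the road conditions change, and the fundamental diagram $f(x,\cdot)$ need not be concave. Many cost functionals depend only on the numbers of cars
\[
N_i(\overline u)\doteq\int_{I_i}\cS_T\overline u(x)\,dx,\qquad i=1,\dots,n,
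\]
on disjoint bounded open intervals $I_1,\dots,I_n$, which we number from left to right. An example is the least squares distance from $n$ observed counts. For strictly concave diagrams, the existence of optimal initial densities follows from the compactness result of~\cite{AC}. Theorem~\ref{main} reduces the problem to one in $n$ real variables, for any diagram.

\begin{prop}
Assume {\bf H1), H2), H3)}. For every $\overline u\in\cU$ there is $\beta\in\cB_n$ with $N_i(\beta)=N_i(\overline u)$ for all $i$. Consequently, for any lower semicontinuous $J:\R^n\to\R$, the problem
\[
\min_{\overline u\in\cU}J\big(N_1(\overline u),\dots,N_n(\overline u)\big)
\]
has a bang-bang solution with at most $n$ switches.
\end{prop}

\begin{proof}
Choose continuous, strictly increasing functions $\zeta_k:\R\to[0,n+1]$ that converge pointwise to $i$ on $I_i$, and let $\nu_k\doteq\mathbf 1_{I_1\cup\dots\cup I_n}+e^{-|x|}/k$. Theorem~\ref{main}(iii), applied with $\zeta_k$ and $\nu_k$, provides $\beta^k\in\cB_n$ such that
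\[
\int_\R\big(\cS_T\beta^k-\cS_T\overline u\big)\,\zeta_k^{\,j}\,\nu_k\,dx=0,\qquad0\le j<n .
\]
A subsequence converges in $\Ll$ to some $\beta\in\cB_n$. In the limit we get $\sum_{i=1}^n i^j\big(N_i(\beta)-N_i(\overline u)\big)=0$ for $0\le j<n$. This Vandermonde system has only the trivial solution. The last assertion follows from the compactness of $\cB_n$.
\end{proof}

\end{document}
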